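\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dbH}{\mathbb H}
\newcommand{\dbD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dW}{\Delta_{k+1}W}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Error Analysis of the Finite Transposition Method\\ for Backward Stochastic Differential Equations}
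\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P.~Wang, Y.~Wang and X.~Zhang showed that the finite transposition method for backward stochastic differential equations (BSDEs), with $N$ time steps and chaos order $M$, has mean-square error $O(1/N+1/(M+1))$. We give a short proof of their theorem under weaker hypotheses. We bound the error by a best-approximation error, and we estimate the latter by expanding the exact solution to first order in one Brownian increment at a time. The proof uses neither Malliavin derivatives of the solution nor a regularity theorem for the martingale integrand. It also yields well-posedness of the method, and convergence for all square-integrable terminal values.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. 65C30, 60H35, 60H10.

\medskip
\noindent{\bf Key words}. Backward stochastic differential equation, finite transposition method, convergence rate, Efron--Stein decomposition.

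\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion. We study the discretization of the $\R^n$-valued BSDE
\begin{equation}\label{bsde}
\left\{
\begin{aligned}
&\mathrm dy(t)=f\big(t,y(t),Y(t)\big)\rd t+Y(t)\rd W(t),\qquad t\in[0,T],\\
&y(T)=y_T,
\end{aligned}
\right.
\end{equation}
with a deterministic Lipschitz generator $f$ and a terminal value $y_T$ that may depend on the whole path of $W$. Precise hypotheses are given in Sections \ref{sec-notation} and \ref{sec-rate}.

Such equations are uniquely solvable by the theorem of Pardoux and Peng \cite{PP}; see \cite{EPQ} for the basic theory. Their Euler discretization was analyzed by Zhang \cite{Z} and by Bouchard and Touzi \cite{BT}, and its rate is governed by the time regularity of $Y$. For terminal values that do not come from a forward diffusion, Hu, Nualart and Song \cite{HNS} obtained this regularity by Malliavin calculus. Schemes built on truncated Wiener chaos expansions were developed by Briand and Labart \cite{BL} and by Diaz-Lozano and Di Nunno \cite{DD}.

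The finite transposition method is a Galerkin scheme for the transposition formulation of \eqref{bsde} due to L\"u and Zhang \cite{LZ}. It was announced in \cite{WZ} and analyzed by Wang, Wang and Zhang in \cite{WWZ}. Their main result \cite[Theorem 4.2]{WWZ} represents the numerical solution by conditional expectations and bounds its mean-square error by $\cC(1/N+1/(M+1))$. The proof there treats three errors by three different tools. The time discretization relies on a multidimensional version of the H\"older estimate for $Y$ in \cite[Theorem 2.6]{HNS}. The truncation of the generator relies on the Malliavin differentiability of $(y,Y)$ from \cite[Proposition 5.3]{EPQ}. The projection of $y_T$ is handled through its chaos kernels.

We prove the same theorem with one approximation argument in place of these three. It concerns the random variables
\begin{equation}\label{Xs}
X_s=y_T-\int_s^TF(t)\rd t,\qquad\mbox{where }F(t)=f\big(t,y(t),Y(t)\big),
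\end{equation}
and runs as follows.
\begin{enumerate}[(i)]
\item The numerical solution is an orthogonal projection. Its error is therefore controlled by the distance from $X_s$ to the polynomials of degree at most $M$ that are affine in each Brownian increment (Lemma \ref{cea}).
\item By Parseval's identity, this distance can be estimated one time step at a time. It suffices to know how far $X_s$ is from being constant, and from being affine, in the increment over that step (Lemma \ref{count}).
\item The terminal value is nearly affine in each increment (Lemma \ref{terminal}). A Taylor expansion of $f$ passes this property on to $X_s$ (Lemma \ref{linearize}).
\end{enumerate}
The only result on BSDEs that we quote is the standard existence theorem with its a priori bound. We need neither $y_T\in\dbD^{M,2}$ nor the conditions on the chaos kernels imposed in \cite{WWZ}. The well-posedness and convergence theorems \cite[Theorems 3.3 and 4.7]{WWZ} come out of the same argument. We do not revisit the other results of \cite{WWZ}, on Picard iteration, Markovian equations, Monte Carlo sampling, and faster decay in $M$ under stronger assumptions.

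Several ingredients are borrowed. Testing the variational identity interval by interval is taken from \cite[Section 4.1]{WWZ}. Part (i) is modelled on C\'ea's lemma \cite{BS}, and its one-step energy estimate is the usual one of \cite{BT,Z}, also used in \cite{WWZ}. Part (ii) is a variant of the Efron--Stein argument \cite{ES} and of spectral concentration by total influence \cite[Chapter 3]{OD}. Related Parseval bounds appear in \cite[Section 2.4]{DD}, where the projection error of a random variable is already estimated without conditions on its kernels. The closest precedent for (iii) is the decoupling method of Geiss, Geiss and Gobet \cite{GGG} and Geiss and Ylinen \cite{GY}, in which $W$ is resampled on an interval and the two solutions are compared by stability. We carry such a comparison one order further by means of the classical linearized equation (see \cite{EPQ}). This extra order is what replaces the regularity theory for $Y$.

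Section \ref{sec-prelim} fixes the setting and proves (ii). Section \ref{sec-well} solves the discrete problem. Section \ref{sec-error} contains the convergence rate and then the convergence theorem.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and assumptions}\label{sec-notation}

Let $\{\cF_t\}_{t\in[0,T]}$ be the augmented filtration of $W$; all $\sigma$-fields below contain the null sets. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|X\|_p=(\E|X|^p)^{1/p}$ and $\|X\|=\|X\|_2$. Distances between random variables are taken in $L^2(\Omega)$. Spaces and operators defined for scalars are applied componentwise to vectors and matrices. We use the Malliavin derivative $D$ and the spaces $\dbD^{m,p}$ of \cite{N}; for $\R^n$-valued $X$, the derivative $D_tX$ is an $n\times d$ matrix.

The two standing assumptions are those of \cite{WWZ}.
\begin{enumerate}
\item[{\bf(P)}] $\tau=T/N$ and $t_k=k\tau$ for $0\le k\le N$.
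\item[{\bf(B)}] The map $f:[0,T]\times\R^n\times\R^{n\times d}\to\R^n$ is deterministic and, for some $L>0$ and all arguments,
\[
|f(t,0,0)|\le L,\qquad |f(t,y,Y)-f(t',y',Y')|\le L\big(|t-t'|^{1/2}+|y-y'|+|Y-Y'|\big).
\]
\end{enumerate}
Throughout, $y_T\in L^2(\cF_T;\R^n)$ and $M\ge1$. Put
\[
I_k=[t_k,t_{k+1}),\qquad \dW=W(t_{k+1})-W(t_k),\qquad \E_k=\E(\,\cdot\,|\,\cF_{t_k}).
\]
Let $\nu(t)$ and $\mu(t)$ be $t$ rounded down and up to the grid, respectively. The letter $\cC$ denotes constants that depend only on $T,n,d,L,\|y_T\|$ and, where it is in force, on the constant $K$ of Assumption {\bf(H)} below.

\begin{lemma}[{\cite[Proposition 3.2 and Theorem 4.2]{BDHPS}}]\label{apriori}
Let $p\in\{2,4\}$ and $s\in[0,T]$. Let $g(t,y,Y)$ be a progressively measurable generator that is $L$-Lipschitz in $y$ and in $Y$, and let $\xi$ be $\cF_T$-measurable. If the right-hand side below is finite, then the BSDE on $[s,T]$ with generator $g$ and terminal value $\xi$ has exactly one adapted solution for which the left-hand side is finite, and
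\[
\Big\|\sup_{s\le t\le T}|y(t)|\Big\|_p+\Big\|\Big(\int_s^T|Y|^2\rd t\Big)^{1/2}\Big\|_p
\le C(T,L,p)\Big(\|\xi\|_p+\Big\|\int_s^T|g(t,0,0)|\rd t\Big\|_p\Big).
\]
\end{lemma}

In particular, the solution of \eqref{bsde} satisfies $\int_0^T(\|F\|^2+\|Y\|^2)\rd t\le\cC$.

Let $\cB_k$ be generated by $W(t)-W(t_k)$, $t\in I_k$. The $\sigma$-fields $\cB_0,\dots,\cB_{N-1}$ are independent and generate $\cF_T$. The information outside $I_k$ is $\cO_k=\bigvee_{j\ne k}\cB_j$. For $t\ge t_{k+1}$, the part of it available at time $t$ is
\[
\cF^k_t=\cF_{t_k}\vee\sigma\big(W(u)-W(t_{k+1}):t_{k+1}\le u\le t\big).
\]

\begin{lemma}\label{reorder}
{\rm(1)} For $X\in\dbD^{1,2}$,
\begin{equation}\label{clark}
X=\E(X\,|\,\cO_k)+\int_{I_k}\E(D_tX\,|\,\cO_k\vee\cF_t)\rd W(t),
\end{equation}
where the It\^o integral is taken in the filtration $\{\cO_k\vee\cF_t\}_{t\in I_k}$.

{\rm(2)} In Lemma \ref{apriori} with $s=t_{k+1}$, suppose that $\xi$ is $\cO_k$-measurable and $g$ is $\{\cF_t^k\}$-progressive. Then the solution is $\{\cF_t^k\}$-progressive.
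\end{lemma}

\begin{proof}
Run the increments of $W$ in the order $[0,t_k]$, $[t_{k+1},T]$, $I_k$. This gives a Brownian motion $\widetilde W$ whose Malliavin derivative is $D$ with the time variable relabelled. Its filtration is $\cF^k_t$ on the second piece and $\cO_k\vee\cF_t$ on the third. The Clark--Ocone formula $X=\E X+\int_0^T\E(D_tX\,|\,\cF_t)\rd W(t)$ \cite[Proposition 1.3.14]{N}, written for $\widetilde W$ and split at time $T-\tau$, gives (1). For (2), solve the equation with $\widetilde W$ on the second piece. The result also solves the original equation, whose solution is unique.
\end{proof}

\subsection{Wiener chaos and finite transposition spaces}

Let $\cH^M(k)$ be the space of polynomials of total degree at most $M$ in the coordinates of $\Delta_1W,\dots,\Delta_kW$, and let $P_k^M$ be the orthogonal projection onto it. The finite transposition space $\dbH_{N,M}$ consists of the processes whose value on each $I_k$ is a single element of $\cH^M(k)$. Following \cite{WWZ}, we write $\Gamma_M^N=P_N^M$, and $\Gamma_M$ for the projection onto the Wiener chaoses of order at most $M$.

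A \emph{Hermite product} is a product of Hermite polynomials in distinct variables $\Delta_jW^\ell/\sqrt\tau$. These products form an orthogonal basis of the square-integrable functions of $\Delta_1W,\dots,\Delta_NW$. The operator $\Gamma_M$ fixes those of degree at most $M$ and annihilates the others \cite[Section 1.1]{N}.

We shall approximate from the following subspace of $\cH^M(N)$:
\[
\cP_{N,M}=\operatorname{span}\big\{\Delta_{j_1}W^{\ell_1}\cdots\Delta_{j_m}W^{\ell_m}\ \big|\ 0\le m\le M,\ 1\le j_1<\dots<j_m\le N,\ 1\le\ell_i\le d\big\}.
\]
For $X\in L^2(\cF_T;\R^n)$ put
\[
\alpha_k(X)=\inf_{\xi}\|X-\xi\|,\qquad \beta_k(X)=\inf_{\xi,\zeta}\|X-\xi-\zeta\dW\|,
\]
where $\xi\in L^2(\cO_k;\R^n)$ and $\zeta\in L^2(\cO_k;\R^{n\times d})$. Both $\alpha_k$ and $\beta_k$ are seminorms, and $\beta_k\le\alpha_k\le\|\cdot\|$.

\begin{lemma}\label{count}
Every $X\in L^2(\cF_T;\R^n)$ satisfies
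\[
\dist(X,\cP_{N,M})^2\le\frac1{M+1}\sum_{k=0}^{N-1}\alpha_k(X)^2+\sum_{k=0}^{N-1}\beta_k(X)^2.
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis $\{e^k_m\}_{m\ge0}$ of $L^2(\cB_k)$ with $e^k_0=1$ and $e^k_\ell=\dW^\ell/\sqrt\tau$ for $1\le\ell\le d$. By independence, the products $e_i=\prod_ke^k_{i_k}$, $i=(i_0,\dots,i_{N-1})$, form an orthonormal basis of $L^2(\cF_T)$. If $X=\sum_ix_ie_i$, then
\[
\alpha_k(X)^2=\sum_{i:\,i_k\ne0}|x_i|^2,\qquad \beta_k(X)^2=\sum_{i:\,i_k>d}|x_i|^2.
\]
If $e_i\notin\cP_{N,M}$, then either $i$ has at least $M+1$ nonzero entries or some entry exceeds $d$. In both cases $|x_i|^2$ has total weight at least one on the right-hand side of the asserted inequality.
\end{proof}

\section{Well-posedness of finite transposition solutions}\label{sec-well}

\begin{definition}[{\cite[Definition 3.1]{WWZ}}]
Fix $y_T^\pi\in[\cH^M(N)]^n$. A finite transposition solution is a pair $(y_{N,M},Y_{N,M-1})\in\dbH^n_{N,M}\times\dbH^{n\times d}_{N,M-1}$ such that, for all $(u,v)$ in the same space,
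\begin{equation}\label{var}
\E\langle z(T),y_T^\pi\rangle=\E\int_0^T\big[\langle z,f^\pi\rangle+\langle u,y_{N,M}\rangle+\langle v,Y_{N,M-1}\rangle\big]\rd t,
\end{equation}
where
\[
f^\pi(t)=f\big(\nu(t),y_{N,M}(t),Y_{N,M-1}(t)\big),\qquad z(t)=\int_0^{\mu(t)}u\rd s+\int_0^{\nu(t)}v\rd W.
\]
By convention, $y_{N,M}(T)=y_T^\pi$.
\end{definition}

Denote the values of $y_{N,M},Y_{N,M-1},f^\pi,u,v$ on $I_k$ by $y_k,Y_k,f_k,u_k,v_k$, and set
\[
\eta_k=y_T^\pi-\tau\sum_{j=k}^{N-1}f_j,\qquad 0\le k\le N.
\]

\begin{theorem}\label{well}
Assume {\bf(P)}, {\bf(B)} and $L\tau<1$. Then there is exactly one finite transposition solution, and it is characterized by
\begin{equation}\label{rec}
y_k=P_k^M\eta_k,\qquad Y_k=\tau^{-1}P_k^{M-1}\E_k\big[\eta_{k+1}(\dW)^\top\big],\qquad 0\le k<N.
\end{equation}
\end{theorem}

\begin{proof}
In the interior of $I_j$ we have $z=\tau\sum_{k\le j}u_k+\sum_{k<j}v_k\dW$, and $z(T)$ is the sum of all these terms over $k<N$. Collecting the terms that contain $u_k$ and $v_k$ turns \eqref{var} into
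\[
\sum_{k=0}^{N-1}\Big\{\tau\,\E\langle u_k,\eta_k-y_k\rangle+\E\big\langle v_k,\E_k[\eta_{k+1}(\dW)^\top]-\tau Y_k\big\rangle\Big\}=0.
\]
Since $u_k\in\cH^M(k)$ and $v_k\in\cH^{M-1}(k)$ are arbitrary, this is equivalent to \eqref{rec}.

We solve \eqref{rec} backward in $k$. Once $\eta_{k+1}$ is known, the second equation gives $Y_k$. The first then says that $y_k$ is a fixed point of $x\mapsto P_k^M(\eta_{k+1}-\tau f(t_k,x,Y_k))$, which is a contraction of $[\cH^M(k)]^n$ with constant $L\tau$.
\end{proof}

From now on we assume that
\begin{equation}\label{mesh}
\tau\le\min\{1,\,1/(16L^2)\},
\end{equation}
so that $L\tau\le1/4$. This covers every $N$ admitted in \cite{WWZ}, where $\tau\le\min\{1,1/(72L^2)\}$.

\section{Error analysis of the finite transposition method}\label{sec-error}

The error to be estimated is
\[
\Psi_{N,M}=\sup_{0\le t\le T}\big\|y_{N,M}(t)-y(\nu(t))\big\|^2+\int_0^T\|Y_{N,M-1}(t)-Y(t)\|^2\rd t.
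\]

\subsection{Convergence rate for general BSDEs}\label{sec-rate}

The rate is obtained under the following assumption.
\begin{enumerate}
\item[{\bf(H)}] $y_T\in\dbD^{2,2}$, and there is $K>0$ such that, for a.e.\ $(s,t)\in[0,T]^2$,
\begin{equation}\label{H}
\|D_ty_T\|_4\le K,\qquad\|D_sD_ty_T\|\le K,\qquad\|D_ty_T-D_sy_T\|\le K|t-s|^{1/2}.
\end{equation}
For each $t$, the map $(y,Y)\mapsto f(t,y,Y)$ has a $K$-Lipschitz derivative $\nabla f$.
\end{enumerate}

\begin{remark}
Assumption {\bf(H)$_M$} of \cite{WWZ} implies {\bf(H)}, with $K$ independent of $M$. Indeed, it requires $y_T\in\dbD^{2,q}$ for some $q>4$, the first two bounds of \eqref{H} in $L^q$, the third bound as written, and bounded second derivatives of $f$ in $(y,Y)$. It also requires $y_T\in\dbD^{M,2}$ and H\"older continuity of the first $M$ chaos kernels of $y_T$. We use neither of these.
\end{remark}

\begin{theorem}\label{main}
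Assume {\bf(P)}, {\bf(B)} and \eqref{mesh}. For $0\le k<N$ and $t\in I_k$, the finite transposition solution satisfies
\begin{equation}\label{rep}
\left\{
\begin{aligned}
&y_{N,M}(t)=\E_k\Big[y_T^\pi-\int_{\nu(t)}^T\Gamma_Mf^\pi(s)\rd s\Big],\\
&Y_{N,M-1}(t)=\frac1\tau\,\E_k\Big[\Big(y_T^\pi-\int_{\mu(t)}^T\Gamma_Mf^\pi(s)\rd s\Big)(\dW)^\top\Big].
\end{aligned}
\right.
\end{equation}
If in addition {\bf(H)} holds and $y_T^\pi=\Gamma_M^Ny_T$, then
\begin{equation}\label{rate}
\Psi_{N,M}\le\cC\Big(\frac1N+\frac1{M+1}\Big).
\end{equation}
\end{theorem}

The proof rests on three lemmas. The first reduces the error to the quantity
\[
\eps=\eps_{N,M}=\sup_{0\le s\le T}\dist(X_s,\cP_{N,M}),
\]
with $X_s$ as in \eqref{Xs}.

\begin{lemma}\label{cea}
Assume {\bf(P)}, {\bf(B)} and \eqref{mesh}, and let $y_T^\pi=\Gamma_M^Ny_T$. Then $\Psi_{N,M}\le\cC(\tau+\eps^2)$.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection of the square-integrable adapted processes onto $\dbH_{N,M-1}$. It acts on each interval separately: $QV=\tau^{-1}P_k^{M-1}\int_{I_k}V\rd t$ on $I_k$.

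\step{1} We first project the exact solution. Let $\phi\in\cP_{N,M}$. Then $\E_k\phi\in\cH^M(k)$. Writing the last factor of each monomial as a stochastic integral also shows that $\phi=\E\phi+\int_0^Tv\rd W$ for some $v\in\dbH_{N,M-1}$. By \eqref{bsde},
\[
y(t_k)=\E_kX_{t_k},\qquad X_0=y(0)+\int_0^TY\rd W.
\]
Hence $\|y(t_k)-\E_k\phi\|\le\|X_{t_k}-\phi\|$ and, by It\^o's isometry, $\int_0^T\|Y-v\|^2\rd t\le\|X_0-\phi\|^2$. Minimizing over $\phi$ in each inequality gives
\begin{equation}\label{best}
\|y(t_k)-P_k^My(t_k)\|\le\eps\quad(0\le k\le N),\qquad\int_0^T\|Y-QY\|^2\rd t\le\eps^2.
\end{equation}

\step{2} Next we write the numerical solution as a projection. Put $\hat y_k=\E_k\eta_k$, and define $\hat Y$ by the martingale representation $\eta_0=\E\eta_0+\int_0^T\hat Y\rd W$. Since $\E_k\eta_0=\hat y_k-\tau\sum_{j<k}f_j$,
\begin{equation}\label{hat}
\hat y_k+\int_{I_k}\hat Y\rd W=\hat y_{k+1}-\tau f_k.
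\end{equation}
The difference $\eta_{k+1}-\eta_0$ is $\cF_{t_k}$-measurable, so $\E_k[\eta_{k+1}(\dW)^\top]=\E_k\int_{I_k}\hat Y\rd t$. Thus \eqref{rec} says that $y_k=P_k^M\hat y_k$ and $Y_{N,M-1}=Q\hat Y$. Set
\[
a_k=\|\hat y_k-y(t_k)\|^2,\qquad b_k=\int_{I_k}\|\hat Y-Y\|^2\rd t,\qquad c_k=\int_{I_k}\|Y-QY\|^2\rd t.
\]
By \eqref{best}, $a_N=\|y_T^\pi-y_T\|^2\le\eps^2$ and $\sum_kc_k\le\eps^2$. Pythagoras' theorem gives
\begin{equation}\label{pyth}
\|y_k-y(t_k)\|^2\le a_k+\eps^2,\qquad\int_{I_k}\|Y_k-Y\|^2\rd t\le b_k+c_k.
\end{equation}

\step{3} It remains to bound $a_k$ and $\sum_kb_k$. From {\bf(B)} and \eqref{pyth},
\[
\int_{I_k}\|f_k-F\|^2\rd t\le4L^2(\tau a_k+b_k+h_k),\qquad h_k=\tau^2+\tau\eps^2+c_k+\int_{I_k}\|y(t)-y(t_k)\|^2\rd t.
\]
By \eqref{bsde}, the last integral is at most $2\tau\int_{I_k}(\|F\|^2+\|Y\|^2)\rd t$. Therefore $\sum_kh_k\le\cC(\tau+\eps^2)$.

Subtracting \eqref{bsde} from \eqref{hat}, we get
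\[
\hat y_k-y(t_k)+\int_{I_k}(\hat Y-Y)\rd W=\hat y_{k+1}-y(t_{k+1})-\int_{I_k}(f_k-F)\rd t.
\]
The left-hand side has squared norm $a_k+b_k$. Let $\lambda=16L^2$, so that $\tau+\lambda^{-1}\le1/(8L^2)$. Young's inequality yields
\begin{align*}
a_k+b_k&\le(1+\lambda\tau)a_{k+1}+(\tau+\lambda^{-1})\int_{I_k}\|f_k-F\|^2\rd t\\
&\le(1+\lambda\tau)a_{k+1}+\tfrac12(\tau a_k+b_k+h_k).
\end{align*}
As $1\le(1-\tau/2)^{-1}\le1+\tau\le2$, it follows that $a_k+b_k/2\le e^{(1+\lambda)\tau}a_{k+1}+h_k$. Backward iteration gives
\[
a_k+\frac12\sum_{j\ge k}b_j\le e^{(1+\lambda)T}\Big(a_N+\sum_jh_j\Big)\le\cC(\tau+\eps^2).
\]
Together with \eqref{pyth}, this proves the lemma.
\end{proof}

The next two lemmas estimate the seminorms in Lemma \ref{count}, first for $y_T$ and then for $X_s$.

\begin{lemma}\label{terminal}
Let $y_T\in\dbD^{2,2}$ satisfy \eqref{H}. For each $k$ there are $\cO_k$-measurable, square-integrable $\xi$ and $\zeta$ such that
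\[
y_T=\xi+\zeta\dW+r,\qquad\|y_T-\xi\|_4\le\cC\sqrt\tau,\qquad\|r\|\le2K\tau.
\]
\end{lemma}

\begin{proof}
Put $G=\tau^{-1}\int_{I_k}D_sy_T\rd s$, $\xi=\E(y_T\,|\,\cO_k)$ and $\zeta=\E(G\,|\,\cO_k)$. By \eqref{clark} and the inequalities of Burkholder--Davis--Gundy and Minkowski,
\[
\|y_T-\xi\|_4^2\le\cC\int_{I_k}\|D_ty_T\|_4^2\rd t\le\cC\tau.
\]
By \eqref{H}, $\|D_ty_T-G\|\le K\sqrt\tau$ and $\|D_tG\|\le K$ for a.e.\ $t\in I_k$. The latter bound and \eqref{clark}, applied to $G$, give $\|G-\zeta\|\le K\sqrt\tau$. Finally, \eqref{clark} shows that
\[
r=\int_{I_k}\E(D_ty_T-\zeta\,|\,\cO_k\vee\cF_t)\rd W(t),
\]
and hence $\|r\|^2\le\int_{I_k}\|D_ty_T-\zeta\|^2\rd t\le4K^2\tau^2$.
\end{proof}

\begin{lemma}\label{linearize}
Assume {\bf(P)}, {\bf(B)}, {\bf(H)} and $\tau\le1$. For all $s\in[0,T]$ and $0\le k<N$,
\[
\alpha_k(X_s)\le\cC\sqrt\tau,\qquad\beta_k(X_s)\le\cC\tau+\int_{I_k}\|F\|\rd t.
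\]
\end{lemma}

\begin{proof}
Split the integral in \eqref{Xs} into its parts before, in, and after $I_k$. The first part is $\cO_k$-measurable, so both seminorms vanish on it. The second has norm at most $\int_{I_k}\|F\|\rd t\le\cC\sqrt\tau$. Lemma \ref{terminal} takes care of $y_T$. It thus suffices to prove
\begin{equation}\label{goal}
\alpha_k\Big(\int_JF\rd t\Big)\le\cC\sqrt\tau,\qquad\beta_k\Big(\int_JF\rd t\Big)\le\cC\tau,\qquad\mbox{where }J=[\max\{s,t_{k+1}\},T].
\end{equation}
All equations below are posed on $[t_{k+1},T]$. We write $\Theta=(y,Y)$, and for any such pair we set $|\Theta|^2=|y|^2+|Y|^2$ and $[\Theta]_p=\|(\int_{t_{k+1}}^T|\Theta|^2\rd t)^{1/2}\|_p$. Let $\xi,\zeta,r$ be given by Lemma \ref{terminal}.

\step{1} Let $\Theta^0$ solve the BSDE with generator $f$ and terminal value $\xi$, and put $F^0(t)=f(t,\Theta^0(t))$. By Lemma \ref{reorder}(2), $\Theta^0$ is $\{\cF_t^k\}$-progressive, so $\int_JF^0\rd t$ is $\cO_k$-measurable. The difference $\Theta-\Theta^0$ solves the BSDE with terminal value $y_T-\xi$ and generator $\theta\mapsto f(t,\Theta^0(t)+\theta)-F^0(t)$, which vanishes at $\theta=0$. Lemma \ref{apriori} with $p=4$ gives
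\begin{equation}\label{first}
[\Theta-\Theta^0]_4\le\cC\|y_T-\xi\|_4\le\cC\sqrt\tau.
\end{equation}
Hence $\|\int_J(F-F^0)\rd t\|\le\cC\sqrt\tau$, which is the first bound in \eqref{goal}.

\step{2} Let $A(t)=\nabla f(t,\Theta^0(t))$. By {\bf(B)}, the linear generator $\theta\mapsto A(t)\theta$ is $L$-Lipschitz in each of its two components. The Taylor remainder $\rho=F-F^0-A(\Theta-\Theta^0)$ satisfies $|\rho|\le K|\Theta-\Theta^0|^2$. By \eqref{first},
\begin{equation}\label{rho}
\Big\|\int_{t_{k+1}}^T|\rho|\rd t\Big\|\le K[\Theta-\Theta^0]_4^2\le\cC\tau.
\end{equation}
For $1\le\ell\le d$, let $\Theta^\ell$ solve the BSDE with generator $A(t)\theta$ whose terminal value is the $\ell$-th column of $\zeta$. By Lemma \ref{reorder}(2), $\Theta^\ell$ is $\cO_k$-measurable. The increment $\dW$ is $\cF_{t_{k+1}}$-measurable and independent of $\cO_k$. Consequently $\sum_\ell\dW^\ell\,\Theta^\ell$ is a square-integrable solution of the same linear equation, with terminal value $\zeta\dW$. It follows that
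\[
R=\Theta-\Theta^0-\sum_{\ell=1}^d\dW^\ell\,\Theta^\ell
\]
solves the BSDE with generator $A(t)\theta+\rho(t)$ and terminal value $r$. Lemma \ref{apriori} with $p=2$, together with \eqref{rho} and $\|r\|\le2K\tau$, gives $[R]_2\le\cC\tau$. Now
\[
\int_JF\rd t=\int_JF^0\rd t+\sum_{\ell=1}^d\dW^\ell\int_JA\Theta^\ell\rd t+\int_J(AR+\rho)\rd t.
\]
The integrals of $F^0$ and $A\Theta^\ell$ are $\cO_k$-measurable and square-integrable, and the last integral has norm at most $\cC\tau$. This is the second bound in \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\step{1} We derive \eqref{rep}. Every square-integrable function $\eta$ of $\Delta_1W,\dots,\Delta_NW$ satisfies
\begin{equation}\label{comm}
P_k^M\eta=\E_k\Gamma_M\eta,\qquad P_k^{M-1}\E_k\big[\eta(\dW)^\top\big]=\E_k\big[(\Gamma_M\eta)(\dW)^\top\big].
\end{equation}
By linearity and $L^2$-continuity, it is enough to check this for $\eta=\phi\psi$, where $\phi$ and $\psi$ are Hermite products in the first $k$ increments and in the remaining ones, respectively. Note that $\E\psi=0$ unless $\deg\psi=0$, and $\E[\psi\dW]=0$ unless $\deg\psi=1$. So both sides of the first identity equal $\mathbf 1_{\{\deg\phi\le M\}}\phi\,\E\psi$, and both sides of the second equal $\mathbf 1_{\{\deg\phi\le M-1\}}\phi\,\E[\psi(\dW)^\top]$.

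Inserting \eqref{comm} into \eqref{rec} gives \eqref{rep} with $t_{k+1}$ in place of $\mu(t)$. These two limits of integration differ only at $t=t_k$. There the extra term $\tau\Gamma_Mf_k$ is $\cF_{t_k}$-measurable and contributes nothing.

\step{2} By Lemma \ref{linearize} and the Cauchy--Schwarz inequality, uniformly in $s$,
\[
\sum_k\alpha_k(X_s)^2\le\cC N\tau\le\cC,\qquad\sum_k\beta_k(X_s)^2\le\cC N\tau^2+2\tau\int_0^T\|F\|^2\rd t\le\cC\tau.
\]
Lemma \ref{count} gives $\eps^2\le\cC(\tau+1/(M+1))$, and Lemma \ref{cea} gives \eqref{rate}.
\end{proof}

\begin{remark}
The $L^2$-regularity of $Y$, which is an input in \cite{WWZ}, is a by-product here. Put $\bar Y_k=\tau^{-1}\E_k\int_{I_k}Y\rd t$, the best $\cF_{t_k}$-measurable approximation of $Y$ on $I_k$. Letting $M\to\infty$ in \eqref{best} shows that $\sum_k\int_{I_k}\|Y-\bar Y_k\|^2\rd t\le\cC\tau$ under {\bf(B)} and {\bf(H)}, for all $n$ and $d$. We do not recover the stronger pointwise H\"older estimate of \cite{HNS}, which the theorem does not need.
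\end{remark}

\subsection{Convergence for square-integrable terminal values}

Lemma \ref{cea} does not use {\bf(H)}. Convergence therefore follows by density, with no need to regularize the generator.

\begin{theorem}
Assume {\bf(P)} and {\bf(B)}, and let $y_T\in L^2(\cF_T;\R^n)$ and $y_T^\pi=\Gamma_M^Ny_T$. Then
\[
\lim_{m\to\infty}\ \sup_{N,M\ge m}\Psi_{N,M}=0.
\]
In particular, $\lim_M\limsup_N\Psi_{N,M}=\lim_N\limsup_M\Psi_{N,M}=0$.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the set of $\R^n$-valued polynomials in finitely many Wiener integrals $\int_0^Tg^\top\rd W$ with $g\in C^1([0,T];\R^d)$. This set is dense in $L^2(\cF_T;\R^n)$, and each $X\in\mathcal D$ satisfies \eqref{H} in place of $y_T$, for some $K$. By Lemmas \ref{terminal} and \ref{count},
\[
\dist(X,\cP_{N,M})^2\le C_X\Big(\frac1N+\frac1{M+1}\Big),\qquad X\in\mathcal D.
\]
The curve $s\mapsto X_s$ is continuous in $L^2(\Omega)$. For any $\delta>0$, its range is therefore covered by finitely many balls of radius $\delta$ with centres in $\mathcal D$. Hence
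\[
\eps_{N,M}\le\delta+C_\delta\Big(\frac1N+\frac1{M+1}\Big)^{1/2},
\]
with $C_\delta$ independent of $N$ and $M$. Since $\delta$ is arbitrary, $\eps_{N,M}\to0$ as $\min\{N,M\}\to\infty$, and Lemma \ref{cea} finishes the proof.
\end{proof}

\end{document}
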